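# The capacity of keyless integrity against a Byzantine relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two nodes exchange messages through a relay that may alter what it forwards. They share no key, and each must decode correctly or detect the attack. Graves and Wong gave an inner bound on the capacity region and conjectured that it is tight. We determine the region for every discrete memoryless uplink, and find that the conjecture is false. Integrity costs no rate unless every output of the uplink has a transition matrix of rank at most one. In that case the message must be decodable from the relay's posterior on the receiver's private observation. The theorem extends to direct links, to full-rank noisy downlinks, and to relays that use arbitrary codes over arbitrary downlinks. We also disprove the conjectured positivity criterion for authentication against a myopic adversary.

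## 1. Introduction

### Previous results

He and Yener [3] obtained integrity on particular additive channels by keeping the message secret from the relay. Graves and Wong [1] removed the need for secrecy. For an uplink $W(u|x_1,x_2)$ and a perfect downlink, they achieved the convex closure of the rate pairs

$$R_1<I(X_1;U|X_2),\qquad R_2<I(X_2;U|X_1)$$

over independent inputs that are *non-manipulable*. This means that, for each $i$, no stochastic map of $U$ other than the identity preserves $P_{U|X_i}$. They conjectured that this is the capacity region. Non-manipulability is necessary and sufficient for detecting altered *symbols* [2] (see also [4]). I know of no earlier matching converse for *messages*.

For i.i.d. sources, an untrusted party can be forced to report, up to small distortion, the minimal sufficient statistic of its observation for the verifier's, and nothing more [5, 6].

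The most general related model is the arbitrarily varying channel whose adversary has a non-causal noisy view of the input [7, 8]. Bakshi et al. [8] give a multi-letter criterion for positive authentication capacity. They conjecture that it reduces to a single-letter condition, the failure of $U$-overwritability. They also state that this capacity is always either zero or the no-adversary capacity.

### New results

1. We characterize the rates achievable with integrity (Theorem 1). This gives a single-letter capacity region for every channel in the model of [1], and for much larger classes (Corollary 2). The region can be strictly larger than conjectured.
2. Theorem 1 assumes a full-rank downlink when the relay only forwards symbols. Without that assumption, the problem contains the Shannon capacity of every graph (Theorem 4). The same proof shows that the zero-or-full dichotomy of [7, 8] does not hold for all channels.
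3. The $U$-overwritability conjecture of [8] is false (Theorem 5).

The receiver in our codes treats the relay as a forecaster and checks its forecasts with a proper scoring rule [9].

## 2. Model and main theorem

All alphabets are finite and all channels are memoryless. The uplink is $W(u,s_1,s_2|x_1,x_2)$. Node $i$ sends $X_i$ and hears $S_i$ over a direct link, and the relay hears $U$. The downlink has input $V$ and marginals $D_j(y_j|v)$ to the two nodes.

Node $i$ has a uniform message $M_i$ and discrete private randomness $K_i$. These four variables are independent. Node $i$ sends $X_i^n$, a function of $(M_i,K_i)$. The relay sees all of $U^n$ and then sends $V^n$. For $j\ne i$, node $j$ computes from $(M_j,K_j,S_j^n,Y_j^n)$ an estimate $\hat M_i$, which may be the alarm $\bot$.

We consider two kinds of honest relay:

- A **forwarding** relay sends $V^n=U^n$, with $\mathcal V=\mathcal U$.
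- A **coding** relay applies any map, possibly random, that is chosen as part of the code.

The model of [1] has a forwarding relay, no direct links, and $Y_1=Y_2=V$. As in the scheme of [1], a node remembers what it transmitted.

A sequence of codes is *reliable* if its error probability with the honest relay tends to zero. It has *integrity* if, in addition, its forgery probability

$$\sup_{P_{V^n|U^n}}\Pr\big[\hat M_i\notin\{M_i,\bot\}\text{ for some }i\big]$$

tends to zero. Let $\mathcal C_0$ and $\mathcal C_{\rm int}$ be the closures of the corresponding sets of rate pairs.

Fix a direction $i\to j$. The relay cannot alter $T=(X_j,S_j)$. For each $u$ define the matrix

$$\Lambda_u(x_i,t)=W(u,s_j|x_1,x_2),\qquad t=(x_j,s_j).$$

Call the direction **degraded** if every $\Lambda_u$ has rank at most one. Then

$$\Lambda_u(x_i,t)=f_u(x_i)\,g_u(t),\tag{1}$$

where $f_u\ge0$ and $g_u$ is a probability vector, fixed arbitrarily if $\Lambda_u=0$. Put

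$$Z_i=g_U .$$

This is a finite-valued function of $U$. When $X_j$ is uniform, it is the relay's posterior on $T$.

Call a reliable sequence of codes **legible** if, for each degraded direction $i\to j$, there are maps $\psi_i$ with $\Pr[\psi_i(Z_i^n)\ne M_i]\to0$. This definition involves no adversary.

**Theorem 1.** *Suppose that the relay is a coding relay, or that it is a forwarding relay and each $D_j$ has linearly independent rows. Then $\mathcal C_{\rm int}$ is the closure of the rate pairs of legible codes.*

*Every point of $\mathcal C_{\rm int}$ is a limit of rate pairs achieved with exponentially small error and forgery probabilities, even if the attacking relay is told both messages.*

**Corollary 2.** *Under the hypotheses of Theorem 1, the following hold. Unions are over $P_QP_{X_1|Q}P_{X_2|Q}$ with $|\mathcal Q|\le5$, and the constraints apply to both directions $i\to j$.*

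*(a) If neither direction is degraded, then $\mathcal C_{\rm int}=\mathcal C_0$.*

*(b) For a forwarding relay, $\mathcal C_{\rm int}$ is the union of the regions*

$$R_i\le I(X_i;S_j,Y_j|X_j,Q),\qquad R_i\le I(X_i;Z_i|X_j,Q)\ \text{ if } i\to j\text{ is degraded}.$$

*(c) For a coding relay with both directions degraded, $\mathcal C_{\rm int}$ is the union, also over $P_V$, of the regions*

$$R_i\le I(X_i;Z_i|X_j,Q),\qquad R_i\le I(X_i;S_j|X_j,Q)+I(V;Y_j).$$

Without direct links, the matrices of the two directions are transposes of each other. Parts (a) and (c) then cover every channel with a coding relay. For the model of [1], the answer is as follows.

> If some matrix $W(u|\cdot,\cdot)$ has rank at least two, the region is given by $R_i\le I(X_i;U|X_j,Q)$, with no non-manipulability condition. Otherwise it is given by $R_i\le I(X_i;Z_i|X_j,Q)$.

The case $|\mathcal X_2|=1$ is the one-way primitive relay channel. Theorem 1 says that a Byzantine coding relay then costs nothing unless the uplink is physically degraded. This holds whether or not the ordinary capacity is known. In the degraded case, (c) gives the capacity

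$$\max_{P_{X_1}}\min\{I(X_1;Z_1),\ I(X_1;S_2)+C(D_2)\},$$

where $C(D_2)$ is the downlink capacity. This is the formula of Cover and El Gamal [12] with $Z_1$ in place of $U$.

## 3. The converse

Let $1\to2$ be degraded. Take a code whose error and forgery probabilities are at most $\varepsilon$. Put $O=(M_2,K_2,S_2^n)$, which determines $T^n$. By (1),

$$P(m_1,u^n,o)=\Big[\sum_{x_1^n}P(m_1,x_1^n)\prod_r f_{u_r}(x_{1r})\Big]\Big[P(m_2,k_2)\prod_r g_{u_r}(t_r)\Big].$$

The second factor depends on $u^n$ only through $z_1^n$. Hence $(M_1,U^n)$ and $O$ are independent given $Z_1^n$.

Let the relay draw $(M',U'^n)$ from the law of $(M_1,U^n)$ given $Z_1^n$, and then behave honestly on $U'^n$. The triple $(M',U'^n,O)$ has the same law as $(M_1,U^n,O)$. So node 2 outputs $M'$ with probability at least $1-\varepsilon$.

The bound on forgery now gives $\Pr[M'\ne M_1]\le2\varepsilon$. Since $M'$ was generated from $Z_1^n$ alone, the optimal estimate of $M_1$ from $Z_1^n$ has error at most $2\varepsilon$. The other direction is symmetric. Thus every sequence of codes with integrity is legible. ∎

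## 4. Tools

"With high probability" (w.h.p.) means with failure probability exponentially small in the length, uniformly over attacks. Every concentration statement below is Hoeffding's inequality for independent bounded terms, sometimes applied conditionally.

**Scoring.** Let $\sigma(H,\mu)=H/\mu-1+\ln\mu$ and $\Delta(\rho)=\rho-1-\ln\rho$. If $\mathbb EH=m>0$, then

$$\mathbb E\,\sigma(H,\mu)=\ln m+\Delta(m/\mu).\tag{2}$$

Here $\Delta(\rho)\ge0$, with equality only at $\rho=1$. A wrong forecast $\mu$ therefore raises the expected score.

**Unbiased estimates.** If $D_j$ has independent rows, so do its tensor powers. Hence for every function $\varphi$ on $\mathcal V^\ell$ there is a function $\hat\varphi$ with $\mathbb E[\hat\varphi(Y_j^\ell)\mid V^\ell=v]=\varphi(v)$ for all $v$.

**Greedy codes.** Over an alphabet of size $q$, a Hamming ball of radius $\lambda N$ in length $N$ has at most $2^Nq^{\lambda N}$ points. So there is a code with

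$$\text{distance}>\lambda N,\qquad\text{size}\ge 2^{-N}q^{(1-\lambda)N}.\tag{3}$$

## 5. Nondegraded directions: tags of unbounded rate

In a nondegraded direction, the sender can move the relay's posterior continuously by varying the bias of a private coin. We encode the message in a sequence of biases. Related uses of a continuum of input distributions appear in deterministic identification [10] and in overlay codes [11].

**Lemma 3.** *Let $1\to2$ be nondegraded. For a coding relay assume $C(D_2)>0$, and for a forwarding relay assume that $D_2$ has independent rows. Fix any $R<\infty$.*

*For large $k$, one can append to any code in which $M_1$ has at most $2^{kR}$ values a segment of $k$ uplink uses and $O(k)$ downlink uses. The implied constant depends only on the channel. In this segment node 2 tests the candidate $M'$ that it obtained from the original code, with these guarantees:*

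- *With the honest relay, $\Pr[M'=M_1,\text{ reject}]\le e^{-\Omega(k)}$.*
- *With any relay, $\Pr[M'\ne M_1,\text{ accept}]\le e^{-\Omega(k)}$. The relay may know the messages and see all uplink segments before it transmits.*

**Proof.** Node 2 sends i.i.d. uniform symbols. When node 1 sends $x$, the pair $(U,T)$ has law $\nu_x(u,t)=\Lambda_u(x,t)/|\mathcal X_2|$.

Choose $u^*,x^0,x^1$ such that $\nu_{x^0}(u^*,\cdot)$ and $\nu_{x^1}(u^*,\cdot)$ are linearly independent. Both inputs produce $u^*$ with probability at least some $\beta>0$. Choose $h:\mathcal T\to[1,2]$ such that $\mathbb E[h(T)\mid U=u^*]$ differs under the two inputs.

*Choosing the biases.* For $p\in(0,1)$, let node 1 send $x^1$ with probability $p$ and $x^0$ otherwise. Put

$$m(p,u)=\mathbb E_p[h(T)\mid U=u],$$

with $m(p,u)=1$ if neither input can produce $u$. Each $m(\cdot,u)$ is a ratio of affine functions, so it is constant or injective. The function $m(\cdot,u^*)$ is injective.

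For every $q$ there is a set $\mathcal P$ of $q$ biases such that

$$m(p,u^*)\ne m(p',u)\quad\text{for all distinct }p,p'\in\mathcal P\text{ and all }u.\tag{4}$$

To construct it, first discard the finitely many $p$ at which $m(p,u^*)$ equals the value of one of the constant functions. Then choose biases one at a time. Each earlier choice excludes only finitely many new values.

*Encoding.* Apply (3) and keep the largest type class. This gives at least $2^{-k}q^{\beta k/4}(k+1)^{-q}$ words in $\mathcal P^k$, all of the same type, any two of which agree in fewer than $\beta k/4$ places. Choose $q$ with $(\beta/4)\log_2q>R+1$. For large $k$ we can then give each message its own word.

Node 1 transmits using the biases $p^k$ of $M_1$, with fresh coins. The number

$$\Phi=\sum_r\mathbb E\ln m(p_r,U_r)$$

is the same for all messages, because all words have the same type.

*The test.* A coding relay sends $U^k$ with a channel code of exponentially small error, and node 2 decodes a sequence $\tilde U^k$. For a forwarding relay put $\tilde U^k=V^k$. Let $p'^k$ be the word of $M'$. Node 2 accepts if

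$$\sum_r\sigma\big(h(T_r),m(p'_r,\tilde U_r)\big)\le\Phi+\delta k.\tag{5}$$

In the forwarding case each term, viewed as a function of $V_r$, is replaced by its unbiased estimate. Here $\delta=\kappa\beta/12$, where $\kappa>0$ is the least value of $\Delta(m(p,u^*)/m(p',u))$ over the cases in (4).

For the true word and a true report, the terms are independent and their total mean is $\Phi$, by (2). This proves the first guarantee.

*Soundness.* Two events hold w.h.p. whatever the relay does: $U_r=u^*$ in at least $\beta k/2$ places, and $\sum_r\ln m(p_r,U_r)\ge\Phi-\delta k$.

Condition on the messages, all other segments, $U^k$, the relay's transmissions and $\tilde U^k$. This fixes $M'$. The $T_r$ remain independent, with $\mathbb E h(T_r)=m(p_r,U_r)$. In the forwarding case the downlink noise of this segment remains independent of them.

If both events hold and $M'\ne M_1$, then at least $\beta k/4$ places have $U_r=u^*$ and $p'_r\ne p_r$. By (2) and (4), the sum in (5) has conditional mean at least

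$$\Phi-\delta k+\kappa\beta k/4=\Phi+2\delta k .$$

So node 2 rejects w.h.p. ∎

## 6. Achievability in Theorem 1

We convert a legible code into a code with integrity. Nondegraded directions use Lemma 3. In degraded directions, the receiver secretly replaces a few blocks of its own transmission by random probes, and uses them to audit the relay.

### 6.1 The concatenated code

Fix $0<\varepsilon<1/15$. From a legible sequence take an *inner code* of length $\ell$, with message sets $\mathcal A_1,\mathcal A_2$. Choose it so that the probability that any decoder errs, including the maps $\psi_i$, is at most $\varepsilon$.

By (3), choose *outer codes* in $\mathcal A_i^N$ with distance greater than $15\varepsilon N$. Identify $\mathcal A_i$ with a cyclic group, and translate each outer code by an independent uniform public vector. The two transmitted outer words then have independent uniform symbols. We fix the translations later.

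Each outer symbol occupies one *frame* of $\ell$ channel uses. Frames are grouped into *blocks* of $L$ frames, with $L$ dividing $N$. For a forwarding relay $L=1$. For a coding relay $L$ is a large constant chosen below.

Each node privately marks each block as a *probe* with probability $\varepsilon$, and as *spare* with probability $\varepsilon$. All marks are independent. A block with neither mark is *plain* for that node.

In its probe blocks a node sends i.i.d. uniform symbols. Elsewhere it encodes its outer symbols with the inner code, using fresh randomness. The honest relay applies the inner relay map to each frame.

Each node applies the inner decoder in its plain blocks and records erasures in the other frames. Its *candidate* is the outer word within distance $7\varepsilon N$ of the result, where erasures count as disagreements. If there is no such word, it outputs $\bot$.

In an honest run, call a frame *bad* if its block is marked by either node or some inner decoder errs on it. This has probability at most $5\varepsilon$, and the blocks are independent. So w.h.p. at most $6\varepsilon N$ frames are bad, and both candidates are correct.

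Each candidate is then tested. We describe direction $1\to2$, for which there are three cases.

- The relay is a coding relay and $C(D_2)=0$. Then the relay cannot influence node 2, and no test is needed.
- Otherwise, if the direction is nondegraded, apply Lemma 3 with $k=\lceil\varepsilon N\rceil$.
- Otherwise use the following audit.

### 6.2 The audit

From now on $r$ indexes frames. Write $c$ for node 1's outer word, $c'$ for node 2's candidate, and $\psi$ for $\psi_1$.

For a frame $u\in\mathcal U^\ell$, put $z(u)=g_{u_1}\otimes\dots\otimes g_{u_\ell}$. This probability vector on $\mathcal T^\ell$ determines its factors, so we may regard $\psi$ as a function of it. Let $\mathcal Z$ be the finite set of these vectors, and put $Z_r=z(U_r)$.

Choose $h:\mathcal T^\ell\to[1,2]$ so that the numbers $m(z)=\sum_tz(t)h(t)$ have this property:

$$\text{distinct multisets of at most $L$ elements of $\mathcal Z$ have distinct products }\textstyle\prod m(z).\tag{6}$$

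Such an $h$ exists. Distinct probability vectors define non-proportional linear forms in $h$. By unique factorization, the products in (6) are distinct polynomials in $h$, so almost every $h$ separates them. Let $\kappa>0$ be the least value of $\Delta$ at a ratio of two distinct such products.

A *table* is an array of nonnegative integers on $\mathcal A_1\times\mathcal Z$ with sum $L$. The *true table* of block $b$ for an outer word $w$ is

$$n_b^w(a,z)=\#\{r\in b:\ w_r=a,\ Z_r=z\}.$$

Put $G_{b,a}=\{r\in b:c'_r=a\}$. The *claimed tables* $n_b$ are defined as follows.

- **Coding relay.** The honest relay finds the outer word nearest to $(\psi(Z_r))_r$ and sends the true tables for that word. This takes at most $(N/L)|\mathcal A_1||\mathcal Z|\log_2(L+1)$ bits. Choose $L$ so large that these bits can be sent in $\varepsilon N$ extra downlink uses with exponentially small error. The claimed tables are those that node 2 decodes. It rejects unless $\sum_zn_b(a,z)=|G_{b,a}|$ for all $b,a$.
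- **Forwarding relay.** The claimed table of frame $r$ is the unit mass at $(c'_r,z(V_r))$.

Define

$$H_{b,a}=\prod_{r\in G_{b,a}}h(T_r),\qquad \mu_{b,a}=\prod_zm(z)^{n_b(a,z)},$$

and

$$J=\sum_b\sum_{(a,z):\,\psi(z)\ne a}n_b(a,z),\qquad A=\sum_{b\text{ probe}}\sum_a\sigma(H_{b,a},\mu_{b,a}),\qquad B=\sum_{b\text{ probe}}\sum_{r\in b}\ln m(Z_r).$$

Here and below, marks are those of node 2. The count $J$ measures how far the claimed tables disagree with the candidate. The score $A$ tests the tables against the probes. The baseline $B$ depends only on the uplink. Let $\Phi=\mathbb EB$, averaging also over the translations.

With a coding relay, node 2 computes $\hat J=J$ and $\hat A=A$. With a forwarding relay, it forms $\hat A$ by replacing each term of $A$ by its unbiased estimate. It forms $\hat J$ by summing the unbiased estimates of $\mathbf 1\{\psi(z(V_r))\ne c'_r\}$ over the spare frames and dividing by $\varepsilon$.

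Put $\theta=\varepsilon|\mathcal X_2|^{-\ell L}$ and $\delta=\theta\kappa\varepsilon/(3L)$. Node 2 accepts if

$$\hat J\le7\varepsilon N\quad\text{and}\quad\hat A\le\Phi+\delta N.\tag{7}$$

Under random translations, $B$ is a sum of independent bounded terms. We can therefore fix the translations so that, w.h.p., an honest run has at most $6\varepsilon N$ bad frames and, in each audited direction,

$$\#\{r:\psi(Z_r)\ne c_r\}\le6\varepsilon N,\qquad |B-\Phi|\le\delta N/2.\tag{8}$$

The event (8) concerns only the uplink, so it holds w.h.p. under every attack.

### 6.3 Analysis of the audit

**Step 1: the relay cannot rule out a probe.** Let $\mathcal F$ consist of the messages, everything the relay hears and sends, and, for a coding relay, the decoded tables. The *data* of a block are node 2's marks, randomness and observations in that block.

Given the messages, the uplink blocks are independent. The relay acts only on the messages and its own observations. So the data of different blocks remain independent given $\mathcal F$. The spare marks and the downlink noise in these blocks keep their original laws and their independence.

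Consider one block. By (1), node 1 contributes a common factor to the likelihood of all of node 2's possible uplink data. Let $\omega$ denote node 2's private choices in the block. The posterior weight of $\omega$, together with values $(t_r)$ consistent with it, is therefore proportional to

$$\Pr(\omega)\prod_{r\in b}Z_r(t_r).$$

These weights sum to at most 1. The total weight of a probe with values $(t_r)$ is $\theta\prod_rZ_r(t_r)$. Hence, given $\mathcal F$:

- block $b$ is a probe with some probability $\theta_b\ge\theta$;
- if it is a probe, its $T_r$ are independent with laws $Z_r$.

**Step 2: the candidate can be fixed before the audit.** The candidate depends on node 2's data, so we cannot simply treat it as constant. Instead, given $\mathcal F$, generate the data of each block as follows. For each of the four patterns of marks, draw an independent sample of the data conditioned on that pattern. Use an arbitrary sample for a pattern of probability zero. Then draw the pattern independently from its conditional law, and give node 2 the corresponding sample.

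Apply the inner decoder to the plain samples of *all* blocks. Let $w$ be the outer word nearest to the resulting sequence. Any candidate $c'$ is within $7\varepsilon N$ of this sequence, because non-plain frames were counted as disagreements. The outer distance exceeds $14\varepsilon N$. So $c'=w$ whenever a candidate exists.

Let $\mathcal G$ consist of $\mathcal F$ and all the plain samples, and compute the statistics with $w$ in place of $c'$. The word $w$ and the claimed tables are determined by $\mathcal G$. We may assume that the row sums are right, since otherwise node 2 rejects.

The remaining randomness in $\hat J$ and $\hat A-B$ consists of the patterns and the non-plain samples. Conditioning on the plain samples does not change their law. So given $\mathcal G$, both statistics are sums of independent bounded terms. By Step 1 and (2),

$$\mathbb E[\hat J\mid\mathcal G]=J,\qquad \Gamma:=\mathbb E[\hat A-B\mid\mathcal G]=\sum_b\theta_b\sum_a\Delta\Big(\mu_{b,a}^{-1}\prod_{r\in G_{b,a}}m(Z_r)\Big).$$

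Thus, w.h.p.,

$$|\hat J-J|<\varepsilon N,\qquad|\hat A-B-\Gamma|\le\delta N/2.\tag{9}$$

Let $F$ be the number of blocks with $n_b\ne n_b^w$. If $F=0$ then $\Gamma=0$. In general, (6) gives $\Gamma\ge\theta\kappa F$.

**Step 3: the honest relay passes.** W.h.p. we have $c'=w=c$, and the claimed tables are the true ones. Then $F=0$ and $J\le6\varepsilon N$. Now (8) and (9) imply (7).

**Step 4: a forgery fails.** Suppose that (8) and (9) hold and $w\ne c$. The words $w$ and $c$ differ in more than $15\varepsilon N$ frames. So $\psi(Z_r)\ne w_r$ in more than $9\varepsilon N$ frames.

If $J\ge8\varepsilon N$, then $\hat J>7\varepsilon N$ and node 2 rejects.

Otherwise the claimed tables understate the number of disagreements by more than $\varepsilon N$. One block accounts for at most $L$ of these, so $F\ge\varepsilon N/L$ and $\Gamma\ge3\delta N$. By (8) and (9), $\hat A\ge\Phi+2\delta N$, and node 2 again rejects.

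### 6.4 Rates

A union bound over the two directions shows that the error and forgery probabilities are exponentially small. Pad the uplink or downlink with unused symbols to make their lengths equal. The total length is $N(\ell+O(\varepsilon))$, where the constant depends only on the channel.

If the inner code has rates $R_i$, then by (3) the new rates are at least

$$\frac{(1-15\varepsilon)\ell R_i-1}{\ell+O(\varepsilon)}.$$

Let $\ell\to\infty$ and $\varepsilon\to0$. Together with Section 3, this proves Theorem 1. ∎

## 7. Proof of Corollary 2, and examples

**(a)** If neither direction is degraded, every reliable sequence is legible.

**Converses in (b) and (c).** Let $Q$ be a uniform time index. The two inputs are independent given $Q$. If $1\to2$ is degraded, then legibility, Fano's inequality and memorylessness give

$$nR_1-o(n)\le I(M_1;Z_1^n|M_2,K_2)\le\sum_rI(X_{1r};Z_{1r}|X_{2r}).$$

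For a forwarding relay, reliability gives the same chain with $(S_2,Y_2)$ in place of $Z_1$, whether or not the direction is degraded. For a coding relay,

$$nR_1-o(n)\le I(M_1;S_2^n,Y_2^n|M_2,K_2)\le\sum_rI(X_{1r};S_{2r}|X_{2r})+\sum_rI(V_r;Y_{2r}).$$

By concavity, the last sum is at most $nI(V;Y_2)$ for the average law of the $V_r$. The other direction is symmetric. Carathéodory's theorem gives $|\mathcal Q|\le5$, so the stated regions are closed.

**Achievability in (b) and (c).** By Theorem 1 we need only legible codes. Draw independent random codebooks given a time-sharing sequence, and decode by joint typicality.

In a degraded direction, $\psi_i$ succeeds if $R_i<I(X_i;Z_i|Q)$. By (1), the inputs are independent given $(Z_i,Q)$. Hence $I(X_i;Z_i|Q)=I(X_i;Z_i|X_j,Q)$.

In (b), node $j$ succeeds if $R_i<I(X_i;S_j,Y_j|X_j,Q)$.

In (c), the relay decodes both messages using $\psi_1,\psi_2$ and sends an independent random codeword $v^n(m_1,m_2)$, as in [13]. Node $j$ looks for an $m_i$ whose uplink codeword is typical with $(Q^n,X_j^n,S_j^n)$ and whose relay codeword is typical with $Y_j^n$. For a wrong message these two codewords are independent. So decoding succeeds if $R_i<I(X_i;S_j|X_j,Q)+I(V;Y_j)$. ∎

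Both examples below are in the model of [1].

**Example A: the conjectured region is too small.** Let $X_i=(a_i,b_i)\in\{0,1\}^2$ and $U=(a_1+a_2,b_1,b_2)$, with integer addition. The matrix of the output $(1,0,0)$ has rank two. So $\mathcal C_{\rm int}=[0,2]^2$.

If both inputs have full support, the outputs $(0,0,0)$ and $(0,0,1)$ have proportional nonzero likelihoods as functions of $X_1$. The relay can exchange probability between them without changing $P_{U|X_1}$, so such inputs are manipulable. Every input pair allowed in [1] therefore omits a symbol. Hence that inner bound lies within $R_1+R_2\le2+\log_23<4$.

**Example B: integrity is possible but costs rate.** Let $X_1=(a,a')$ and $X_2=(b_0,b_1)$ be pairs of bits, and let $U=(a,a',b_a)$, in the manner of a Lamport signature. All the matrices have rank one. The variable $Z_1$ is equivalent to $(a,b_a)$, and $Z_2$ is equivalent to $X_1$. Thus

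$$\mathcal C_{\rm int}=[0,1]\times\{0\},\qquad\mathcal C_0=[0,2]\times[0,1].$$

Node 1 sends one protected bit per use, although the relay sees its entire input.

## 8. Singular downlinks and myopic adversaries

In the myopic model [7, 8], an adversary sees the input $X^n$ through a memoryless channel and then chooses states $S^n$. The receiver sees the output of $W(y|x,s)$, and a designated state $s_0$ means no attack. The encoder may be random. The *authentication capacity* is the supremum of the rates achievable with integrity.

### 8.1 The rank hypothesis

Let $G$ be a graph, with closed neighbourhoods $N[a]$. Two words are *confusable* if they are equal or adjacent in every coordinate. Let $\alpha_n$ be the largest number of pairwise non-confusable words of length $n$. The Shannon capacity of $G$ is $\Theta(G)=\lim\alpha_n^{1/n}$.

**Theorem 4.** *In each of the following models the sender's input is a vertex $a$ of $G$, and its capacity with integrity is $\log_2\Theta(G)$.*

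*(i) A forwarding relay. Node 2 sends bits $(b_w)_{w\in V(G)}$, and $U=(a,(b_w)_{w\in N[a]})$. The downlink maps a symbol of this form to $Y_2=(a,b_a)$, and $Y_1$ is constant.*

*(ii) The myopic model in which the adversary sees $a$ and may replace it by any neighbour.*

**Proof.** *Converse.* In both models the adversary sees the input word. For any word confusable with it, the adversary can give the receiver exactly the view produced by an honest transmission of that word.

Take a code whose error and forgery probabilities are at most $\varepsilon$. Call a word an *$m$-word* if its honest transmission is decoded as $m$ with probability greater than $1/2$. Call an $m$-word *safe* if it is confusable with no $m'$-word for $m'\ne m$.

Let $M$ be the message. The transmitted word fails to be an $M$-word with probability at most $2\varepsilon$. It is an unsafe $M$-word with probability at most $2\varepsilon$, since the adversary then forges with probability greater than $1/2$. So at least a fraction $1-4\varepsilon$ of the messages have a safe word. Choosing one for each gives a pairwise non-confusable set. Hence there are at most $\alpha_n/(1-4\varepsilon)$ messages.

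*Achievability.* In (ii), use a non-confusable set as the code and reject all other outputs.

In (i), use $\alpha_\ell$ non-confusable words as the alphabet of an outer code given by (3). Node 2 sends uniform bits. It accepts if the received vertices form a codeword and all the accompanying bits are right. A forger must guess more than $\lambda N$ unseen bits. Let $N\to\infty$, and then $\lambda\to0$ and $\ell\to\infty$. ∎

By (i), a formula for forwarding relays with arbitrary downlinks would be a formula for $\Theta(G)$.

In (ii), two disjoint edges give authentication capacity 1 and no-adversary capacity 2. The pentagon gives $\frac12\log_25$ and $\log_25$, since $\Theta(C_5)=\sqrt5$ [14]. So the dichotomy stated for every channel in [7] and [8, Theorem IV.4] needs an additional hypothesis. The obstruction is that a non-causal adversary who can read a short tag may choose its forged message after reading it.

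### 8.2 The overwritability conjecture

A myopic channel is *$U$-overwritable* [8] if, for every $x'$, the adversary has a single-letter rule that produces the output law $W(\cdot|x',s_0)$ for every true input $x$. The letter $U$ in this name refers to the adversary's observation channel. Such channels have zero authentication capacity, and [8] conjectures the converse.

**Theorem 5.** *There is a channel with binary input and output that is not $U$-overwritable and has zero authentication capacity.*

**Proof.** Let $X,Y\in\{\pm1\}$, $S\in\{-1,0,1\}$ and $s_0=0$, with

$$\mathbb E[Y\mid X=x,S=s]=(x+4s)/5.$$

The adversary sees $X$ with probability $1/5$, and an erasure otherwise.

For the output law to be independent of $x$, we would need $\mathbb E[S|X=-1]-\mathbb E[S|X=1]=1/2$. Erasures contribute equally to both terms, so this difference is at most $2/5$. The channel is therefore not $U$-overwritable.

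Consider the following rule $\Pi_+$, which chooses a state $S$ and a label $Q$.

| Observation | $(S,Q)$ |
|---|---|
| $+1$ | $(-1,3)$ |
| $-1$ | $(+1,1)$ |
| erasure | $(+1,3)$ with probability $3/4$, and $(0,1)$ otherwise |

For $(X,Q)=(1,3),(1,1),(-1,3),(-1,1)$, the conditional means of $S$ are $\frac12,0,1,\frac12$ respectively. In all four cases,

$$\mathbb E[Y\mid X,Q]=Q/5.\tag{10}$$

Let $\Pi_-$ be the mirror rule, with the signs of the observation, $S$ and $Q$ reversed. Every mixture of $\Pi_+$ and $\Pi_-$ satisfies (10). We have $Q\ge1$ under $\Pi_+$ and $Q\le-1$ under $\Pi_-$. So for every law of $X$ and every $x'\in\{\pm1\}$, some mixture has $\mathbb EQ=x'$.

Now fix any code with at least two messages. The adversary draws an independent message $M'$ and an encoding $x'^n$ of it. Condition on these. At time $r$ it computes the law of $X_r$ given its earlier labels $Q^{r-1}$ *only*, discarding its earlier observations and states. It then uses a mixture with $\mathbb E[Q_r\mid Q^{r-1}]=x'_r$. The usefulness of discarding information is familiar from intrinsic information [15].

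By (10), the joint law of inputs, labels and outputs is

$$P(x^n)\prod_rP(q_r\mid x_r,q^{r-1})\,\frac{1+y_rq_r/5}{2}.$$

It follows that $Q_r$ is independent of $Y^{r-1}$ given $Q^{r-1}$, and hence that

$$\mathbb E[Y_r\mid Q^{r-1},Y^{r-1}]=x'_r/5 .$$

So $Y^n$ has exactly the law of an honest transmission of $x'^n$. The receiver outputs $M'$ with the code's honest success probability. Since $M'$ differs from the true message with probability at least $1/2$, the error and forgery probabilities sum to at least $1/2$. ∎

Whether positivity in the general myopic model has some other single-letter criterion remains open.
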